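\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,dsfont,cite}
\newcommand{\independent}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\E}{\mathds{E}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the Capacity of Perfect Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A curator holds $n$ independent records and releases a variable that must be exactly independent of the private data $X^n$, while being as informative as possible about the useful data $Y^n$. For one record, the optimum is given by a linear program of Rassouli and G\"und\"uz. We determine the optimum per record as $n\to\infty$, called the \textit{capacity of perfect privacy}, for every finite source with binary private data, and more generally whenever the posteriors of $X$ span a simplex. The curator may observe $Y$ alone, or together with arbitrary side information. In the former case, the capacity is $\E[-\log\max_s p(Y|s)]$, where $s$ runs over the vertices of the simplex. For binary private data, it strictly exceeds the single-record optimum unless the source is of erasure type, and the ratio of the two is unbounded. We then determine the capacity of every finite source when the curator also learns the private values of a vanishing fraction of the records, chosen at random and not disclosed. Any rate below it is attained with $O(\log n)$ such records. This order is optimal for every source on which nothing can be released without them. The main tool is a mapping in which one hidden block of records cancels the leakage of all the other blocks exactly.
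\end{abstract}

\section{Introduction}
Data that its owner is willing to share is usually correlated with data that must stay hidden. The strongest guarantee that can be offered for the latter is that the release is statistically independent of it. No observer then learns anything about the hidden data, whatever its goal or its computing power. This guarantee is known as \textit{perfect privacy}, and the basic question is how much can still be released under it.

Let $X$ be the private and $Y$ the useful part of a record, and let $g_0(X,Y)$ be the largest $I(Y;U)$ over the variables $U$ that are generated from $Y$ and are independent of $X$. Rassouli and G\"und\"uz \cite{RG} expressed $g_0(X,Y)$ as a linear program (LP), which settles the question for one record. A curator, however, holds many records and can process them jointly. The fundamental limit is therefore
\begin{equation}\label{intro}
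\lim_{n\to\infty}\frac1n\, g_0(X^n,Y^n),
\end{equation}
which lies between $g_0(X,Y)$ and $H(Y|X)$. If a vanishing amount of mutual information may leak, hashing attains $H(Y|X)$ \cite{BBCM,CK}. Hashing does not give exact independence, and the difference is real: when $X$ and $Y$ are dependent bits, (\ref{intro}) is zero.

The function $g_0$ is an end point of the privacy funnel \cite{Makhdoumi,Notes,Asoodeh}, and the condition for it to be positive is known \cite{Berger,Calmon,RG}. Further bounds and mappings for one record are given in \cite{Zamani,RG23}. The sources with $g_0(X,Y)=H(Y|X)$ are characterized in \cite{Coban}, and computing the privacy funnel is shown to be NP-hard in \cite{Bruno}. Separate processing of the records is optimal when $X$ is a function of $Y$ \cite{LiuWang}. If the curator observes all of $X^n$, the rate $H(Y|X)$ is attained by the strong functional representation lemma \cite{SFRL}, whose sharpest forms are in \cite{Li26,Flamich}. We are not aware of an earlier formula for (\ref{intro}) outside the cases in which $g_0(X,Y)$ equals $0$ or $H(Y|X)$.

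Several of the ingredients used here come from elsewhere. The quantity $\E[\log\max_x p(x|Y)/p(x)]$ is the mean of the pointwise maximal leakage \cite{PML}, and it governs channel resolvability under the R\'enyi divergence of order $\infty$ \cite{YT19,Yu24}. Lemma \ref{hash} is a hashing version of that result, proved by the concentration argument of \cite{Cuff}. Completing a multiplicative approximation to an exact one by a rare mixture component is the method used for exact common information in \cite{KLE,YT20}, and exact resolvability is studied in \cite{YTcoupling}. In those problems the designer chooses the input, and can therefore draw the rare component at will. A curator has to work with the data that it is given, and does not see the variable whose distribution must be corrected. Overcoming this is the main step of the present paper, whose contributions are as follows.

\subsection{Capacity without labels - Section \ref{S-simplex}}
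\begin{itemize}
\item We give a single-letter formula for the capacity whenever the posteriors of $X$ span a simplex (Theorem \ref{main}). This includes all binary $X$. The curator's observation may be any variable that determines $Y$, so the formula covers both observation models of \cite{RG} and the models between them.
\item In particular, let $X$ be a bit that is dependent on $Y$, and let $\theta(y)=\Pr\{X=1|Y=y\}$ have minimum $\theta_0$, maximum $\theta_1$ and mean $\bar\theta$. Then
\begin{equation}\label{binary}
\lim_{n\to\infty}\frac1n\, g_0(X^n,Y^n)=H(Y)-\E\left[\log\max\left\{\frac{\theta_1-\theta(Y)}{\theta_1-\bar\theta},\frac{\theta(Y)-\theta_0}{\bar\theta-\theta_0}\right\}\right].
\end{equation}
\item We show that (\ref{binary}) equals $g_0(X,Y)$ only if $\theta(Y)$ takes no value other than $\theta_0$, $\bar\theta$ and $\theta_1$. It can be close to one bit while $g_0(X,Y)$ is close to zero.
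\end{itemize}

\subsection{Capacity with few labels - Section \ref{S-labels}}
\begin{itemize}
\item A record is \textit{labelled} if the curator knows its private value. For every finite source, we determine the capacity when $k$ randomly chosen records are labelled and $\log n\ll k\ll n$ (Theorem \ref{labels}). If the curator otherwise sees only $Y^n$, it is $\E[-\log\max_x p(Y|x)]$.
\item Every smaller rate is attained with $O(\log n)$ labels. If $g_0(X,Y)=0$, a positive rate requires $\Omega(\log n)$ labels (Theorem \ref{needlog}).
\end{itemize}

\textbf{Notations.} We write $[n]=\{1,\ldots,n\}$, $X^n=(X_1,\ldots,X_n)$, and $X_{\cE}=(X_i)_{i\in\cE}$ for $\cE\subset[n]$. Subscripts of a probability mass function (pmf) are dropped when its arguments identify it, and $p(w^m|x^m)=\prod_ip(w_i|x_i)$. The vector $\mathbf p_{X|w}$ lists the values $p(x|w)$, and the matrix $\mathbf P_{X|W}$ has these vectors as its columns. The all-one vector is $\mathbf 1$, the binary entropy function is $H_b$, and $\log$ is to base 2. A subscript on $H$, $I$ or $\E$ names the distribution when it is not the true one. Results of \cite{RG} are numbered as in its arXiv version.

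\section{System model and preliminaries}\label{S-model}
Let $(X,Y,W)$ be a triplet of random variables on finite alphabets, all of whose symbols have positive probability. Here $X$ is private, $Y$ is useful, and $W$ is what the curator observes. Throughout the paper, $Y=f(W)$ for some function $f$, and $\mathcal W_y\triangleq f^{-1}(y)$. The choices $W=Y$ and $W=(X,Y)$ are the \textit{output perturbation} and \textit{full data observation} models of \cite{RG}. The records $(X_i,Y_i,W_i)$, $i\in[n]$, are independent copies of $(X,Y,W)$.

\begin{definition}
For $0\le k\le n$, let $\cE$ be a uniformly random $k$-element subset of $[n]$, independent of the records. Define
\begin{equation*}
F_{n,k}\triangleq\sup I(Y^n;U),
\end{equation*}
where the supremum is over the random mappings from $(W^n,\cE,X_\cE)$ to a finite-valued $U$ that satisfy $U\independent X^n$. The capacity of perfect privacy is
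\begin{equation*}
C(X,Y,W)\triangleq\lim_{n\to\infty}\frac1nF_{n,0}.
\end{equation*}
\end{definition}
The limit exists because $F_{n,0}$ is superadditive. For $W=Y$, we have $F_{n,0}=g_0(X^n,Y^n)$. When $k>0$, the receiver sees only $U$, and is not told which records are labelled.

All the capacities in this paper are values of the following concave program.
\begin{definition}
A function $\psi:\mathcal W\to(0,\infty)$ is admissible if
\begin{equation}\label{adm}
\sum_{w\in\mathcal W_y}p(w|x)\psi(w)\le1,\quad\forall(x,y)\in\mathcal X\times\mathcal Y.
\end{equation}
Let $\Gamma(X,Y,W)$ be the maximum of $\E[\log\psi(W)]$ over the admissible functions.
\end{definition}
The constant $\psi=1$ is admissible, (\ref{adm}) bounds $\psi$ from above, and the objective tends to $-\infty$ when a value of $\psi$ tends to zero. Hence, the maximum exists and is non-negative. For $W=Y$, the constraints separate, and
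\begin{equation}\label{GammaOP}
\Gamma(X,Y,Y)=\E\Big[-\log\max_xp(Y|x)\Big].
\end{equation}

\begin{proposition}\label{dual}
We have
\begin{equation}\label{minform}
\Gamma(X,Y,W)=\min_{q_{X,W}:\,q_W=p_W}\Big\{H_q(Y|X)+D(q_{W|X}\|p_{W|X}|q_X)\Big\}.
\end{equation}
Moreover, $\Gamma(X,Y,W)\le H(Y|X)$, with equality if and only if the random variable $p_{Y|X}(Y|X)$ is almost surely a function of $W$.
\end{proposition}
\begin{proof}
See Appendix \ref{appA}.
\end{proof}

The curator cannot distinguish the true source from another one with the same $p_W$, and its output is private for every value of $X^n$. A change of measure turns these two facts into a converse.

\begin{proposition}\label{converse}
For all $0\le k\le n$,
\begin{equation*}
F_{n,k}\le(n-k)\,\Gamma(X,Y,W)+kH(Y|X)+\log\binom nk.
\end{equation*}
\end{proposition}
\begin{proof}
Fix a mapping with $U\independent X^n$, and let $P$ be the resulting joint distribution. Let $q$ attain the minimum in (\ref{minform}), and define a second distribution $Q$ as follows. The set $\cE$ is uniform as before. Given $\cE$, the pairs $(X_i,W_i)$ are independent, with pmf $p_{X,W}$ for $i\in\cE$ and pmf $q$ for $i\notin\cE$. Finally, $U$ is produced by the same mapping.

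Since $q_W=p_W$, the observation $(W^n,\cE,X_\cE)$ has the same distribution under $P$ and $Q$, and so does $(Y^n,U)$. Therefore,
\begin{equation}\label{c0}
I(Y^n;U)\le I_Q(X^n,Y^n;U)\le I_Q(X^n;U)+H_Q(Y^n|X^n).
\end{equation}
The first term satisfies
\begin{align}
I_Q(X^n;U)&=D(Q_{U|X^n}\|P_{U|X^n}|Q_{X^n})\label{c1}\\
&\le D(Q_{\cE,W^n|X^n}\|P_{\cE,W^n|X^n}|Q_{X^n})\label{c2}\\
&=I_Q(\cE;X^n)+(n-k)D(q_{W|X}\|p_{W|X}|q_X),\label{c3}
\end{align}
where (\ref{c1}) holds because $P_{U|X^n=x^n}=P_U=Q_U$ for every $x^n$; (\ref{c2}) is the data processing inequality, since for a fixed $x^n$ the same kernel maps $(\cE,W^n)$ to $U$ under $P$ and $Q$; and (\ref{c3}) is the chain rule with $P_{\cE|X^n}=Q_\cE$. The second term is
\begin{equation}\label{c4}
H_Q(Y^n|X^n)=I_Q(\cE;Y^n|X^n)+(n-k)H_q(Y|X)+kH(Y|X).
\end{equation}
The mutual information terms in (\ref{c3}) and (\ref{c4}) add up to at most $H(\cE)=\log\binom nk$. Substituting in (\ref{c0}) and using (\ref{minform}) completes the proof.
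\end{proof}

\section{Exact cancellation of the leakage}\label{S-cancel}
This section contains the construction behind both capacity theorems. The curator observes $(\cE,X_\cE,W_{[n]\setminus\cE})$, and only the following is assumed.
\begin{itemize}
\item[(A1)] The $X_i$ are i.i.d.\ with pmf $p_X$. The random set $\cE$ is independent of $X^n$, and its distribution is invariant under the permutations of $[n]$.
\item[(A2)] Given $(X^n,\cE)$, the variables $W_i$, $i\notin\cE$, are independent, with pmfs $p_{W|X}(\cdot|X_i)$.
\end{itemize}
The size of $\cE$ may be random, and nothing is assumed about $W_i$ for $i\in\cE$.

The first step is a hash of a short block, whose output is not much more likely than uniform under any value of the private data.

\begin{lemma}\label{hash}
Let $0<R<\Gamma(X,Y,W)$. There is $c>0$ such that, for all large $m$, with $M=\lceil2^{mR}\rceil$ and $\epsilon=2^{-cm}$, there exist $\mathcal A\subset\mathcal W^m$ and $h:\mathcal Y^m\to[M]$ with the following properties. First, $\sum_{w^m\notin\mathcal A}p(w^m)\le\epsilon$. Second, consider the block mapping that outputs $h(f(w_1),\ldots,f(w_m))$ if $w^m\in\mathcal A$, and a uniform element of $[M]$ otherwise. If $\kappa(\cdot|x^m)$ denotes its output pmf when the input has pmf $p(\cdot|x^m)$, then
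\begin{equation}\label{lift}
\kappa(v|x^m)\le\frac{1+\epsilon}{M},\quad\forall(v,x^m)\in[M]\times\mathcal X^m.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix \ref{appB}.
\end{proof}

By (\ref{lift}), the function
\begin{equation}\label{tau}
\tau(v|x^m)\triangleq\frac1\epsilon\left(\frac1M-(1-\epsilon)\kappa(v|x^m)\right)
\end{equation}
is a pmf in $v$ for every $x^m$. A block would thus leak nothing if, with probability $\epsilon$, its hash were replaced by a sample from $\tau(\cdot|x^m)$. Drawing this sample requires the private values of the whole block, and the receiver must not be able to tell when it is drawn. We meet both requirements by letting the curator choose the blocks. A stopping rule ensures that at most one labelled block is ever needed.

\begin{proposition}\label{direct}
Let $0<R<\Gamma(X,Y,W)$. There is $A>0$ with the following property. Suppose that (A1) and (A2) hold, and that the integers $k_n\le n$ satisfy $\Pr\{A\log n\le|\cE|\le k_n\}\to1$. Then, for all large $n$, the curator can release a pair $U=(\Pi,V)$ such that
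\begin{enumerate}
\item $U$ is uniform on a product set $\mathcal I\times\mathcal V$, and $U\independent X^n$;
\item $V$ equals a function of $(\Pi,Y^n)$ with probability $1-o(1)$;
\item $\log|\mathcal V|\ge(n-k_n)R-O(\log n)$.
\end{enumerate}
In particular, $I(Y^n;U)\ge(n-k_n)R-o(n)$.
\end{proposition}
\begin{proof}
Take $c$ from Lemma \ref{hash}, and set
\begin{equation*}
A=\frac1c,\qquad m=\lceil A\log n\rceil,\qquad N=\left\lfloor\frac{n-k_n}{m}\right\rfloor,
\end{equation*}
so that $\epsilon\le1/n$. Let $\mathcal V=[M]^N$, which gives the third claim. Let $\mathcal I$ be the set of injections from $[N]\times[m]$ to $[n]$. An injection selects $N$ disjoint ordered blocks of $m$ records.

\textit{The mapping.} If $m\le|\cE|\le k_n$ fails, the curator releases a uniform element of $\mathcal I\times\mathcal V$, drawn independently of everything else. Otherwise, it proceeds as follows.
\begin{itemize}
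\item It draws $J$, independently of everything else, with $\Pr\{J=j\}=(1-\epsilon)^{j-1}\epsilon$ for $j\ge1$. The value of $J$ is kept secret.
\item It draws $\Pi$ uniformly among the injections that place block $J$ (if $J\le N$) inside $\cE$, and all the other blocks outside $\cE$. Such injections exist, since $m\le|\cE|$ and $Nm\le n-|\cE|$.
\item For each $b\in[N]$, it generates $V_b$ with fresh randomness. If $b<J$, it applies the block mapping of Lemma \ref{hash} to the observations in block $b$. If $b=J$, it draws $V_b$ from $\tau$ conditioned on the private values in block $b$, which it knows. If $b>J$, it draws $V_b$ uniformly from $[M]$.
\end{itemize}

\textit{Privacy.} By (A1), $|\cE|$ is independent of $X^n$. It is therefore enough to show that $U$ is uniform given $X^n=x^n$ and $|\cE|=e$, for every $x^n$ and every possible $e$ with $m\le e\le k_n$. All the probabilities in this part are conditioned on these two events.

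Given $J$, the set $\cE$ is a uniform $e$-element subset of $[n]$. The rule for drawing $\Pi$ commutes with the permutations of $[n]$, so the conditional distribution of $\Pi$ given $J$ is invariant under them. These permutations act transitively on $\mathcal I$. Hence, $\Pi$ is uniform on $\mathcal I$ and independent of $J$.

Now fix $\Pi=\pi$, and let $\mathbf x_b\in\mathcal X^m$ be the part of $x^n$ that $\pi$ places in block $b$. The variables $J$ and $\Pi$ are generated from $\cE$ and independent randomness, so (A2) remains true after conditioning on them. Given $(J,\cE,\Pi)$, the outputs $V_b$ are thus independent. Their pmfs are $\kappa(\cdot|\mathbf x_b)$ for $b<J$, $\tau(\cdot|\mathbf x_b)$ for $b=J$, and uniform for $b>J$. None of these depends on $\cE$. Fix $v\in\mathcal V$, and define
\begin{equation*}
t_j\triangleq\frac{(1-\epsilon)^j}{M^{N-j}}\prod_{b=1}^j\kappa(v_b|\mathbf x_b),\quad0\le j\le N.
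\end{equation*}
For $j\in[N]$, we have
\begin{align}
\Pr\{J=j,V=v|\Pi=\pi\}&=\frac{(1-\epsilon)^{j-1}}{M^{N-j}}\,\epsilon\,\tau(v_j|\mathbf x_j)\prod_{b=1}^{j-1}\kappa(v_b|\mathbf x_b)\nonumber\\
&=t_{j-1}-t_j,\label{tele}
\end{align}
where (\ref{tele}) follows from (\ref{tau}). Also, $\Pr\{J>N,V=v|\Pi=\pi\}=t_N$. The sum of these terms telescopes to
\begin{equation*}
\Pr\{V=v|\Pi=\pi\}=t_0=M^{-N},
\end{equation*}
which proves the first claim.

\textit{Utility.} Suppose that $m\le|\cE|\le k_n$, that $J>N$, and that the observations in every block belong to $\mathcal A$. Then each $V_b$ is the value of $h$ on the useful data in block $b$, so $V$ is a fixed function of $(\Pi,Y^n)$. The triplet $(\cE,J,\Pi)$ is independent of $X^n$. Given this triplet, a block outside $\cE$ therefore has observations with pmf $p(w^m)$. By the union bound, the probability $P_e$ that one of the three conditions fails is at most
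\begin{equation*}
o(1)+N\epsilon+N\epsilon\le o(1)+\frac2m=o(1),
\end{equation*}
which proves the second claim. Finally, $V$ is uniform given $\Pi$, and Fano's inequality gives
\begin{equation*}
I(Y^n;U)\ge I(Y^n;V|\Pi)\ge(1-P_e)\log|\mathcal V|-1.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The variable $V$ is a key that is exactly uniform, exactly independent of $(X^n,\Pi)$, and recoverable with high probability by anyone who holds $Y^n$ and $\Pi$. The last display of the proof applies to any pair with properties 1) and 2). The capacities below are thus also the best rates of such keys, that is, of privacy amplification with zero leakage.
\end{remark}
\begin{remark}
Privacy was verified separately for each $x^n$. It therefore survives if the private values have a different prior or are correlated across records, provided that the channel in (A2) is unchanged. Also, $m=O(\log n)$, so for a fixed source and rate, the tables of $h$, $\kappa$ and $\tau$ have size polynomial in $n$.
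\end{remark}

\section{Capacity without labels}\label{S-simplex}
We now return to the curator that observes only $W^n$. Let
\begin{equation*}
\mathbb K\triangleq\textnormal{conv}\{\mathbf p_{X|w}:w\in\mathcal W\}
\end{equation*}
be the polytope spanned by the posteriors of $X$.

\begin{definition}\label{defS}
Suppose that $\mathbb K$ is a simplex, i.e., its vertices $\mathbf v_s$, $s\in\mathcal S$, are affinely independent. The vertex variable $S$ is defined by letting $p(s|w)$ be the unique weights with
\begin{equation*}
\mathbf p_{X|w}=\sum_{s\in\mathcal S}p(s|w)\mathbf v_s.
\end{equation*}
\end{definition}
If $X$ is binary, or more generally if $\textnormal{rank}(\mathbf P_{X|W})\le2$, then $\mathbb K$ is a point or a segment, and hence a simplex. It is also a simplex, with $S=X$, if every $x$ has a symbol $w$ with $p(x|w)=1$. The latter is the separability condition of non-negative matrix factorization \cite{DS}.

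\begin{theorem}\label{main}
If $\mathbb K$ is a simplex, and in particular if $X$ is binary, then
\begin{equation*}
C(X,Y,W)=\Gamma(S,Y,W).
\end{equation*}
In the output perturbation model, this reads
\begin{equation}\label{mainOP}
\lim_{n\to\infty}\frac1n\,g_0(X^n,Y^n)=\E\Big[-\log\max_sp(Y|s)\Big].
\end{equation}
\end{theorem}
\begin{proof}
We first show that hiding $X^n$ is the same as hiding $S^n$. Drawing $X$ from the pmf $\mathbf v_S$ reproduces $p_{X,W}$, so we may assume that $U-W^n-S^n-X^n$ is a Markov chain. Let $\mathbf V$ be the matrix with columns $\mathbf v_s$. Then
\begin{equation*}
\mathbf p_{X^n|u}-\mathbf p_{X^n}=\mathbf V^{\otimes n}(\mathbf p_{S^n|u}-\mathbf p_{S^n}).
\end{equation*}
Affinely independent probability vectors are linearly independent. Hence, $\mathbf V$ and $\mathbf V^{\otimes n}$ are injective, and $U\independent X^n$ if and only if $U\independent S^n$. Proposition \ref{converse}, applied to $(S,Y,W)$ with $k=0$, now gives $C(X,Y,W)\le\Gamma(S,Y,W)$.

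For the other direction, assume that $\Gamma(S,Y,W)>0$. We let the curator create labels for $S$ from its own observations. Each vertex $\mathbf v_s$ is the posterior of some symbol $a_s\in\mathcal W$, and this symbol satisfies $p(s|a_s)=1$. Thus, $p(a_s|s)>0$, and $p(a_s|s')=0$ for $s'\neq s$. Fix $0<\delta<\frac12\min_sp(a_s|s)$. Independently for each $i$, if $W_i=a_s$ for some $s$, the curator puts $i$ in $\cE$ with probability $\delta/p(a_s|s)$. No other index is put in $\cE$.

The curator knows $S_i$ for every $i\in\cE$. Given $S^n$, each index belongs to $\cE$ independently, with probability $\delta$, whatever the value of $S^n$. Given $(S^n,\cE)$, the observations outside $\cE$ are independent, with pmfs $r_\delta(\cdot|S_i)$, where
\begin{equation*}
r_\delta(w|s)=\frac{p(w|s)-\delta\,\mathds 1_{\{w=a_s\}}}{1-\delta}.
\end{equation*}
Therefore, (A1) and (A2) hold with $S$ in place of $X$, and $r_\delta$ in place of $p_{W|X}$. Let $\Gamma_\delta$ be the value of $\Gamma$ for the source $p_S\cdot r_\delta$. By the law of large numbers, Proposition \ref{direct} applies with $k_n=\lfloor2\delta n\rfloor$ to every $0<R<\Gamma_\delta$. The resulting $U$ is generated from $W^n$ alone and is independent of $S^n$. Hence,
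\begin{equation*}
C(X,Y,W)\ge(1-2\delta)\Gamma_\delta.
\end{equation*}
Let $\psi$ attain $\Gamma(S,Y,W)$. Since $(1-\delta)r_\delta(w|s)\le p(w|s)$, the function $(1-\delta)\psi$ is admissible for $r_\delta$, and
\begin{equation*}
\Gamma_\delta\ge\log(1-\delta)+\sum_{s,w}p(s)r_\delta(w|s)\log\psi(w).
\end{equation*}
The right-hand side tends to $\Gamma(S,Y,W)$ as $\delta\to0$, which proves the first formula. The second follows from (\ref{GammaOP}).
\end{proof}

\begin{corollary}\label{corbin}
Let $X\in\{0,1\}$ be dependent on $Y$, and let $W=Y$. Then the capacity is given by (\ref{binary}). It equals $g_0(X,Y)$ if $\theta(y)\in\{\theta_0,\bar\theta,\theta_1\}$ for all $y$, and it is strictly larger otherwise.
\end{corollary}
\begin{proof}
The vertices of $\mathbb K$ correspond to $\theta_0$ and $\theta_1$, and $\theta_0<\bar\theta<\theta_1$. By Definition \ref{defS}, the ratios $\ell_s(y)\triangleq p(y|s)/p(y)=p(s|y)/p(s)$ are
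\begin{equation*}
\ell_0(y)=\frac{\theta_1-\theta(y)}{\theta_1-\bar\theta},\qquad\ell_1(y)=\frac{\theta(y)-\theta_0}{\bar\theta-\theta_0}.
\end{equation*}
With $\ell\triangleq\max\{\ell_0,\ell_1\}$, (\ref{mainOP}) equals $H(Y)-\E[\log\ell(Y)]$, which is (\ref{binary}).

A single-record mapping is perfectly private if and only if
\begin{equation}\label{two}
\sum_yp(y|u)\ell_0(y)=\sum_yp(y|u)\ell_1(y)=1,\quad\forall u.
\end{equation}
For such a mapping, $p(y|u)\ell(y)\le1$, and
\begin{equation*}
C(X,Y,Y)-I(Y;U)=-\E\big[\log\big(p(Y|U)\ell(Y)\big)\big].
\end{equation*}
The supremum defining $g_0$ is attained \cite[Theorem 1]{RG}. Hence, $g_0(X,Y)=C(X,Y,Y)$ if and only if some perfectly private mapping has
\begin{equation}\label{tight}
p(y|u)\ell(y)=1\quad\textnormal{whenever }p(y,u)>0.
\end{equation}

Suppose that (\ref{tight}) holds and $\bar\theta<\theta(y)<\theta_1$ for some $y$, so that $\ell(y)=\ell_1(y)>1$ and $\ell_0(y)>0$. Take $u$ with $p(y,u)>0$. Then $p(y|u)<1$, so $p(y'|u)>0$ for some $y'\neq y$. The term of $y$ already exhausts the second sum in (\ref{two}), which forces $\ell_1(y')=0$. By (\ref{tight}), the term of $y'$ then exhausts the first sum. This contradicts $p(y|u)\ell_0(y)>0$. The case $\theta_0<\theta(y)<\bar\theta$ is symmetric.

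Conversely, suppose that $\theta$ takes only the three stated values, and let $\mathcal Y_s=\{y:\theta(y)=\theta_s\}$. If $\theta(Y)=\bar\theta$, release $Y$. Otherwise, release the pair in $\mathcal Y_0\times\mathcal Y_1$ formed by $Y$ and an independent sample from $p_Y$ conditioned on the other set. Given a pair, its two entries have posterior probabilities proportional to $p_Y(\mathcal Y_0)$ and $p_Y(\mathcal Y_1)$. The posterior mean of $\theta(Y)$ is therefore $\bar\theta$, and (\ref{two}) holds. Since $\ell_1$ vanishes on $\mathcal Y_0$ and $\ell_0$ vanishes on $\mathcal Y_1$, (\ref{two}) implies (\ref{tight}).
\end{proof}

\begin{example}
The source in \cite[Example 1]{RG} has $\mathbf p_Y=(\frac12,\frac14,\frac18,\frac18)$ and $\theta=(0.3,0.8,0.5,0.4)$. It is found there that $g_0(X,Y)=0.9063$ and $H(Y|X)=1.6216$ bits. Here $\bar\theta=0.4625$ and $\ell=(\frac{40}{27},\frac{40}{13},\frac{16}{13},\frac{32}{27})$, so the capacity is $0.9930$ bits.
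\end{example}

\begin{example}\label{exBSC}
Let $X$ be a uniform bit. With probability $\delta\in(0,1)$, $Y$ is a copy of $X$ marked as clean. Otherwise, it is the output of a binary symmetric channel with crossover probability $\alpha\in(0,\frac12)$, marked as noisy. Then $S=X$, and (\ref{mainOP}) gives
\begin{equation*}
C(X,Y,Y)=H_b(\delta)+(1-\delta)\log\frac1{1-\alpha}.
\end{equation*}
For one record, the posteriors of $Y$ under an optimal mapping have at most two atoms \cite[Theorem 1]{RG}. By (\ref{two}), such a posterior is either uniform on the two noisy symbols, or puts mass at least $(1-2\alpha)/2$ on clean symbols. Posteriors of the second kind have total probability at most $2\delta/(1-2\alpha)$. Since $H(Y)=1+H_b(\delta)$,
\begin{equation*}
g_0(X,Y)\le H_b(\delta)+\frac{2\delta}{1-2\alpha}.
\end{equation*}
As $\delta\to0$, $g_0(X,Y)$ vanishes, while the capacity tends to $\log\frac1{1-\alpha}$. For $\alpha$ near $\frac12$, the gap approaches one bit. This is the largest possible gap for binary $X$, because $g_0(X,Y)\ge H(Y)-1$ \cite[Corollary 1.2]{RG}. At $\delta=0$, the matrix $\mathbf P_{X|Y}$ and its Kronecker powers are invertible, and the capacity is zero. An arbitrarily rare pair of symbols thus makes the capacity jump.
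\end{example}

The next corollary connects the two models of \cite{RG}, for alphabets of any finite size.
\begin{corollary}\label{corerase}
Let $W=(Y,Z)$, where $Z=X$ with probability $\delta\in(0,1]$ and $Z$ is an erasure otherwise, independently of $(X,Y)$. Then $C(X,Y,W)=\Gamma(X,Y,W)$. This value is $H(Y|X)$ at $\delta=1$, and it tends to $\E[-\log\max_xp(Y|x)]$ as $\delta\to0$. For $\delta<1$, it equals $H(Y|X)$ if and only if, for each $y$, all the non-zero values of $p(y|x)$ are equal.
\end{corollary}
\begin{proof}
Every $x$ is revealed by some value of $W$, so Theorem \ref{main} applies with $S=X$. The statements on equality with $H(Y|X)$ follow from Proposition \ref{dual}. Functions of $y$ alone show that $\Gamma(X,Y,W)\ge\Gamma(X,Y,Y)$. On the other hand, (\ref{adm}) bounds $\psi$ by $1/((1-\delta)\max_xp(y|x))$ on erased observations, and by $1/(\delta p(y|x))$ on the others. Hence,
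\begin{equation*}
\Gamma(X,Y,W)\le H_b(\delta)+(1-\delta)\Gamma(X,Y,Y)+\delta H(Y|X),
\end{equation*}
and the limit follows from (\ref{GammaOP}).
\end{proof}

\section{Capacity with few labels}\label{S-labels}
Corollary \ref{corerase} uses a constant fraction of labelled records. Far fewer are enough, and no condition on $\mathbb K$ is needed.

\begin{theorem}\label{labels}
For every source and every $R<\Gamma(X,Y,W)$, there is $A>0$ such that
\begin{equation*}
\liminf_{n\to\infty}\frac1nF_{n,\lceil A\log n\rceil}\ge R.
\end{equation*}
If $k_n/\log n\to\infty$ and $k_n/n\to0$, then
\begin{equation*}
\lim_{n\to\infty}\frac1nF_{n,k_n}=\Gamma(X,Y,W).
\end{equation*}
\end{theorem}
\begin{proof}
A uniform $k$-element set of labelled records satisfies (A1) and (A2). Both lower bounds therefore follow from Proposition \ref{direct}, the case $R\le0$ being trivial. The upper bound follows from Proposition \ref{converse}, since $\log\binom n{k_n}\le nH_b(k_n/n)=o(n)$.
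\end{proof}

For a uniform bit observed through a binary symmetric channel with crossover probability $\alpha\in(0,\frac12)$, the capacity is thus $0$ without labels, $\log\frac1{1-\alpha}$ with $\log n\ll k\ll n$ labels, and $H_b(\alpha)$ with $n$ labels. We now show that the first transition does occur at the logarithmic scale.

\begin{theorem}\label{needlog}
Let $W=Y$ and $g_0(X,Y)=0$. There is a constant $\beta\ge2$, depending only on the source, such that
\begin{equation}\label{logbound}
F_{n,k}\le nH_b\left(\frac{k\beta^k}{n}\right)+k\beta^k\log|\mathcal Y|
\end{equation}
whenever $k\beta^k\le n/2$. In particular, $F_{n,k}=o(n)$ if $k\le a\log n$ for a constant $a<1/\log\beta$.
\end{theorem}
\begin{proof}
By \cite[Proposition 1]{RG}, $\mathbf P_{X|Y}$ has a trivial null space, and hence a left inverse $\mathbf B_0$. The matrix $\mathbf B\triangleq\mathbf B_0+\mathbf p_Y(\mathbf 1^T-\mathbf 1^T\mathbf B_0)$ is also a left inverse, and its columns sum to one. Its entries $b(y|x)$, which may be negative, satisfy
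\begin{equation}\label{inverse}
\E[b(y|X)|Y]=\mathds 1_{\{Y=y\}},\qquad\sum_yb(y|x)=1.
\end{equation}
Let $\beta\triangleq\max\{2,\max_x\sum_y|b(y|x)|\}$ and $\Delta\triangleq k\beta^k$.

Let $\phi:\mathcal Y^n\to\mathbb R$ be 1-Lipschitz in the Hamming distance, and define
\begin{equation*}
\tilde\phi(x^n)\triangleq\sum_{y^n}\phi(y^n)\prod_{i=1}^nb(y_i|x_i).
\end{equation*}
By (\ref{inverse}), $\E[\tilde\phi(X^n)]=\E[\phi(Y^n)]$, and
\begin{equation*}
\E[\tilde\phi(X^n)|Y^n,\cE,X_\cE]=\sum_{y_\cE}\phi(y_\cE,Y_{[n]\setminus\cE})\prod_{i\in\cE}b(y_i|X_i).
\end{equation*}
The weights in this sum add up to one, and their absolute values add up to at most $\beta^k$. Every argument of $\phi$ in it is within distance $k$ of $Y^n$. The sum therefore differs from $\phi(Y^n)$ by at most $\Delta$.

Let $U$ be generated from $(Y^n,\cE,X_\cE)$, with $U\independent X^n$. Averaging the last estimate given $U=u$ shows that $\E[\phi(Y^n)|U=u]$ is within $\Delta$ of $\E[\tilde\phi(X^n)|U=u]$. By independence, the latter equals $\E[\tilde\phi(X^n)]$. Hence,
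\begin{equation}\label{lip}
\big|\E[\phi(Y^n)|U=u]-\E[\phi(Y^n)]\big|\le\Delta.
\end{equation}
By the Kantorovich--Rubinstein theorem \cite{Villani}, the least expected distance over the couplings of two pmfs equals the largest difference between their expectations of a 1-Lipschitz function. Thus, (\ref{lip}) gives a coupling of $Y^n$ with some $\hat Y^n\sim p_{Y^n|u}$ such that $\sum_i\Pr\{Y_i\neq\hat Y_i\}\le\Delta$. It follows that
\begin{equation*}
H(Y^n)-H(Y^n|U=u)\le\sum_{i=1}^nH(Y_i|\hat Y_i)\le nH_b\left(\frac\Delta n\right)+\Delta\log|\mathcal Y|,
\end{equation*}
where the last step uses Fano's inequality, the concavity of $H_b$, and $\Delta\le n/2$. Averaging over $u$ proves (\ref{logbound}). If $k\le a\log n$ with $a\log\beta<1$, then $\Delta=o(n)$.
\end{proof}

\begin{remark}
The lower bounds in Theorem \ref{labels} extend to real-valued $X$, with $\E[\log\psi(W)]$ in place of $\Gamma$ for any admissible $\psi$. Indeed, the finiteness of $\mathcal X$ is used only in the union bound of Appendix \ref{appB}. The pmfs $p(\cdot|x)$ all lie in the polytope of pmfs on $\mathcal W$ that satisfy (\ref{adm}), and $\kappa(v|x^m)$ is affine in each $p(\cdot|x_i)$. The union bound can thus be taken over $m$-tuples of vertices of this polytope.

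As an application, let $(X,Y)$ be a non-degenerate correlated Gaussian pair, for which $g_0(X,Y)=0$ \cite[Theorem 2]{RG}. Quantize $Y$ into $L$ equal cells of $[0,1]$ and one remaining cell, and let $\sigma^2=\textnormal{Var}(Y|X)$. The function equal to $L\sigma\sqrt{2\pi}$ on the small cells and to $1$ on the remaining cell is admissible. Letting $L\to\infty$ shows that, with $\log n\ll k\ll n$ labels, every finite rate is attained under perfect privacy.
\end{remark}

\section{Conclusions}
We have determined the capacity of perfect privacy for binary private data, and for all sources whose posteriors span a simplex. The converse is a change of measure, and the matching mapping hashes short blocks while one hidden block cancels their leakage. For binary private data, the single-record LP is strictly suboptimal except on sources of erasure type. The same mapping gives the capacity of every finite source when the curator has a sublinear but superlogarithmic number of labels. Two cases are not resolved here. If there are no labels and $\mathbb K$ is not a simplex, we have proved only the upper bound of Proposition \ref{converse}. We have also not treated curators whose observation does not determine the useful data.

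\appendices
\section{}\label{appA}
Let $\Phi(q)$ be the objective in (\ref{minform}). Since $Y=f(W)$, we have $q(w|x)=q(y|x)q(w|x,y)$ for $y=f(w)$, and therefore
\begin{equation*}
\Phi(q)=\E_q\left[\log\frac{q(W|X,Y)}{p(W|X)}\right].
\end{equation*}
Let $\psi$ be admissible, and let $q_W=p_W$ with $\Phi(q)<\infty$. By Jensen's inequality and (\ref{adm}),
\begin{align*}
\E[\log\psi(W)]-\Phi(q)&=\E_q\left[\log\frac{p(W|X)\psi(W)}{q(W|X,Y)}\right]\\
&\le\log\sum_{x,y}q(x,y)\sum_{w\in\mathcal W_y}p(w|x)\psi(w)\le0.
\end{align*}

Now let $\psi$ be optimal. It maximizes the concave function $\sum_wp(w)\ln\psi(w)$ under the linear constraints (\ref{adm}). By the Karush--Kuhn--Tucker conditions, there are multipliers $\mu(x,y)\ge0$, which vanish unless the corresponding constraint is tight, such that
\begin{equation*}
\frac{p(w)}{\psi(w)}=\sum_x\mu(x,f(w))\,p(w|x),\quad\forall w\in\mathcal W.
\end{equation*}
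Define $q(x,w)\triangleq\mu(x,f(w))p(w|x)\psi(w)$. The last display says that $q_W=p_W$. Summing over $w\in\mathcal W_y$ gives $q(x,y)=\mu(x,y)$, because either the constraint is tight or both sides vanish. Hence, $q(w|x,y)=p(w|x)\psi(w)$ on the support of $q$, and $\Phi(q)=\E[\log\psi(W)]$. This proves (\ref{minform}).

For the second claim, every admissible $\psi$ satisfies
\begin{equation*}
\E[\psi(W)p(Y|X)]=\sum_{x,y}p(x,y)\sum_{w\in\mathcal W_y}p(w|x)\psi(w)\le1.
\end{equation*}
Jensen's inequality gives $\E[\log\psi(W)]\le H(Y|X)$, and equality forces $\psi(W)p(Y|X)=1$ almost surely. Conversely, suppose that $p(Y|X)=1/\psi(W)$ almost surely for some function $\psi$. Then the sum in (\ref{adm}) is $1$ if $p(y|x)>0$, and $0$ otherwise. Thus, $\psi$ is admissible and attains $H(Y|X)$.

\section{}\label{appB}
Let $\psi$ be admissible with $\E[\log\psi(W)]=R+2\eta$, where $\eta>0$. Define
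\begin{equation*}
t\triangleq2^{-m(R+\eta)},\qquad\mathcal A\triangleq\Big\{w^m:\prod_{i=1}^m\psi(w_i)\ge\frac1t\Big\}.
\end{equation*}
The variable $\log\psi(W)$ is bounded, and its mean exceeds $R+\eta$. By Hoeffding's inequality, there is $c_1>0$ such that the complement of $\mathcal A$ has probability at most $2^{-c_1m}$ for all $m$. Set $c=\min\{c_1,\eta/4\}$, which gives the first property.

Fix $x^m$, and let $\omega(y^m)$ be the sum of $p(w^m|x^m)$ over the $w^m\in\mathcal A$ with $f(w_i)=y_i$ for all $i$. By the definition of $\mathcal A$ and (\ref{adm}),
\begin{equation*}
\omega(y^m)\le t\prod_{i=1}^m\ \sum_{w\in\mathcal W_{y_i}}p(w|x_i)\psi(w)\le t,
\end{equation*}
and clearly $\sum_{y^m}\omega(y^m)\le1$. Choose the values $h(y^m)$ independently and uniformly in $[M]$. For each $v\in[M]$,
\begin{equation*}
\kappa(v|x^m)-\frac1M=\sum_{y^m}\omega(y^m)\left(\mathds 1_{\{h(y^m)=v\}}-\frac1M\right).
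\end{equation*}
The summands are independent and centred. Each is at most $t$ in absolute value, and their variances add up to at most $t/M$. Bernstein's inequality \cite{BLM} bounds the probability that such a sum exceeds $\lambda$ by $\exp(-\lambda^2/(2t/M+2t\lambda/3))$. Taking $\lambda=\epsilon/M$ gives
\begin{equation*}
\Pr\left\{\kappa(v|x^m)>\frac{1+\epsilon}M\right\}\le\exp\left(-\frac{\epsilon^2}{3Mt}\right)\le\exp\left(-\frac{2^{m\eta/2}}6\right),
\end{equation*}
where the last step uses $\epsilon^2\ge2^{-m\eta/2}$ and $Mt\le2\cdot2^{-m\eta}$. There are only $M|\mathcal X|^m=2^{O(m)}$ pairs $(v,x^m)$. By the union bound, for all large $m$, some $h$ satisfies (\ref{lift}) for all of them.

\end{document}
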